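\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\B{{\mathcal B}}

\begin{document}

\title[Actions on the Hilbert space]
{Free minimal actions on the Hilbert space without non-trivial equivariant compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every Polish group that is not locally compact acts continuously, freely and minimally on $\ell^2$, and on any given connected Hilbert manifold, so that all equivariant compactifications are singletons. Locally compact groups have no such actions, and minimality cannot be improved to transitivity. There is, however, a non-separable completely metrizable group acting transitively on $\ell^2$ with the same property. This answers two questions of Pestov, who constructed such an action of one countable metrizable group on the rationals. We also determine all countable metrizable groups that can occur in his theorem.
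\end{abstract}

\maketitle

\section{Introduction}

A {\em $G$-space} is a Tychonoff space $X$ with a jointly continuous action of a Hausdorff topological group $G$. An {\em equivariant compactification} of $X$ is a continuous equivariant map from $X$ onto a dense subset of a compact $G$-space $K$. It is {\em proper} if the map is a topological embedding, and {\em trivial} if $K$ is a single point.

Proper compactifications exist if $X$ is locally compact, if $X$ is a coset space of $G$, and, by a theorem of de Vries \cite{dV}, if $G$ is locally compact. The first $G$-space without a proper compactification was the metric fan of Megrelishvili \cite{M88}. Megrelishvili and Scarr \cite{MS} then showed that every Polish group which is not locally compact has some Tychonoff $G$-space without a proper compactification. See \cite{M07} and the recent book draft \cite{M26} for accounts of the subject.

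Smirnov asked whether a $G$-space with more than one point can have only trivial compactifications. Pestov \cite{P} showed that it can, by iterating the fan construction. His group is a countable metrizable group built for the purpose, and his space is homeomorphic to $\Q$. He asked whether the group and the space can both be Polish \cite[6.2]{P}, and whether the space can be $\ell^2$ \cite[6.8]{P}. We show that both are possible at once, and that the group can be prescribed. By a {\em Hilbert manifold} we mean a non-empty separable metrizable space locally homeomorphic to $\ell^2$. An action is {\em minimal} if every orbit is dense.

\begin{theorem}\label{t:main}
Let $G$ be a Polish group which is not locally compact, and let $M$ be a connected Hilbert manifold, for instance $M=\ell^2$. There is a continuous, free and minimal action of $G$ on $M$ all of whose equivariant compactifications are trivial.
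\end{theorem}

By the results quoted above, neither $G$ nor $M$ can be allowed to be locally compact. Connectedness of $M$ is necessary whenever $G$ is connected. The action cannot be transitive, because $M$ would then be a coset space by Effros' theorem. For groups that need not be complete, we obtain the following.

\begin{corollary}\label{c:main}
For a separable metrizable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is not locally precompact.
\item Some separable metrizable $G$-space has no proper equivariant compactification.
\item $G$ has a continuous, free and minimal action on $\ell^2$ with only trivial equivariant compactifications.
\end{enumerate}
If $G$ is countable, one may replace $\ell^2$ with $\Q$ in {\rm (3)}.
\end{corollary}

The implication (2)$\Rightarrow$(1) is known \cite[Theorem 3.10]{M26}.

The question about $\ell^2$ was raised in connection with a problem of Furstenberg and Scarr \cite[Question 2.6]{M07}, who asked for a transitive example. On a Polish space no separable metrizable group can provide one (see \ref{ss:sharp}). It turns out that giving up separability of the group is enough.

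\begin{theorem}\label{t:trans}
Every connected Hilbert manifold admits a continuous transitive action of a completely metrizable group, having a base of open subgroups at the identity, all of whose equivariant compactifications are trivial.
\end{theorem}

The mechanism behind both theorems is that of Megrelishvili's fan. Two open sets are joined by a bounded number of steps, each of them a limit of motions by arbitrarily small group elements. For Theorem \ref{t:trans} we place Megrelishvili's marked points on the coordinate axes of $c_0$. For Theorem \ref{t:main} we let $G$ act by translations on sequences of functions on $G$, in which each term controls the modulus of continuity of the preceding one. Where a term is very small the preceding term is free to jump, and so the terms can be erased one after another. We complete this $G$-space, pass to sequences of probability measures on it to obtain a copy of $\ell^2$, and remove a negligible set to make the action free and minimal. A skew product with a minimal flow, supplied by a theorem of Fathi \cite{F}, transfers the action to other manifolds.

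Some remarks and questions are collected in the last section.

\section{Equivariant compactifications and chains}

Here we isolate the argument used in \cite{M88} and \cite[Section 3]{P}. The letter $V$ will always stand for a symmetric open neighbourhood of the identity $e$. We write $t_+=\max\{t,0\}$.

For a $G$-space $X$, let $R_V$ be the closure in $X\times X$ of the set $\{(x,vx)\colon x\in X,\ v\in V\}$. This is a closed, reflexive and symmetric relation. A {\em $V$-chain of length $k$} is a sequence $(x^0,\ldots,x^k)$ with $(x^b,x^{b+1})\in R_V$ for all $b<k$. Say that $X$ is {\em chained} if for any non-empty open sets $U,U'\subseteq X$ there is $k\geq 1$ such that, for every $V$, some $V$-chain of length $k$ starts in $U$ and ends in $U'$. The point is that $k$ does not depend on $V$.

\begin{lemma}\label{l:chains}
Let $X$ be a $G$-space.
\begin{enumerate}
\item[(a)] If $X$ is chained, all its equivariant compactifications are trivial.
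\item[(b)] A continuous equivariant map $X\to X'$ takes $V$-chains to $V$-chains. If its image is dense and $X$ is chained, then $X'$ is chained.
\item[(c)] Let $G_0$ be a dense subgroup of $G$, and $X_0$ a dense $G_0$-invariant subspace of $X$. A $V$-chain of $X$ with all terms in $X_0$ is a $(V\cap G_0)$-chain of the $G_0$-space $X_0$.
\item[(d)] Let $(x^b)_{b=0}^k$ be a $V$-chain in $X$, let $0\leq a\leq k$, and let $\kappa$ be a point of a compact $G$-space $K$. There is a $V$-chain $(x^b,\kappa^b)_{b=0}^k$ in $X\times K$ with $\kappa^a=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ be the pull-back to $X$ of a continuous real function on an equivariant compactification. Given $x,y\in X$ and $\e>0$, take open sets $U\ni x$ and $U'\ni y$ on which $f$ oscillates by less than $\e$, and the corresponding $k$. By compactness there is $V$ with $\abs{f(vz)-f(z)}\leq\e/k$ for all $v\in V$, $z\in X$. The values of $f$ at two $R_V$-related points then differ by at most $\e/k$, so $\abs{f(x)-f(y)}\leq 3\e$. Thus $f$ is constant.

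Part (b) is clear. Part (c) holds because $(V\cap G_0)\times X_0$ is dense in $V\times X$.

(d) Let $x_i\to x$ and $v_ix_i\to x'$, where $v_i\in V$. If $\kappa'$ is a cluster point of the net $(v_i\kappa)$, then $(x,\kappa)$ and $(x',\kappa')$ are $R_V$-related. Apply this repeatedly, moving away from the index $a$ in both directions.
\end{proof}

\section{A transitive action}

We begin with Theorem \ref{t:trans}, whose proof is short and is not used later. The space $c_0$ is homeomorphic to $\ell^2$ by Kadec's theorem (see \cite{BP}), and every Hilbert manifold $M$ is homeomorphic to $M\times\ell^2$ \cite{AS}. So we can work with $X=M\times c_0$, where $M$ is a connected Hilbert manifold. Give $X$ the maximum of a complete metric on $M$ and the norm metric.

\subsection{}
For $m,l\geq 1$ and an arbitrary set $A\subseteq M\times\R^m$, put
\[[A]_l=\{(u,z)\in X\colon (u,z_1,\ldots,z_m)\in A,\ \abs{z_i}\leq 1/l\mbox{ for all }i>m\}.\]
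Let $\B_{m,l}$ be the family of all such sets. Then $\B_{m,l}\subseteq\B_{m+1,l}$. For each $l$, every point has a neighbourhood in $\B_{m,l}$ for all large $m$. The union of all the families contains a neighbourhood base at every point.

Let $H$ be the group of all homeomorphisms $g$ of $X$ such that for all $m,l$ there is $m'$ with $g^{\pm1}\B_{m,l}\subseteq\B_{m',l}$. It contains every homeomorphism of $M\times\R^m$, extended by the identity in the remaining coordinates. Put
\[H_m=\{g\in H\colon gB=B\mbox{ for all }B\in\B_{m,l}\mbox{ and all }l\leq m\}.\]
These subgroups decrease and have trivial intersection. Given $g\in H$ and $m$, we have $gH_{m'}g^{-1}\subseteq H_m$ for all large $m'$. Hence the $H_m$ form a base at the identity of a metrizable group topology. Every point of $X$ has arbitrarily small neighbourhoods invariant under some $H_m$, so the action is continuous.

\begin{lemma}
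The group $H$ is completely metrizable.
\end{lemma}

\begin{proof}
Let $(g_n)$ be Cauchy in the two-sided uniformity. For each $m$ there is $n(m)$ such that, for $l\leq m$ and $B\in\B_{m,l}$, the sets $g_nB$ and $g_n^{-1}B$ do not depend on $n\geq n(m)$.

Fix $x\in X$ and $l$, and a neighbourhood $B\in\B_{m,l}$ of $x$, with $m\geq l$. The eventual value $B'$ of $g_nB$ lies in some $\B_{m',l}$ with $m'\geq l$. An element of $H_{m'}$ preserves the sets $[\{a\}]_l$, $a\in M\times\R^{m'}$, and so moves the points of $B'$ by at most $2/l$. For large $n,n'$ this applies to $g_{n'}g_n^{-1}$, so $g_n$ and $g_{n'}$ are $2/l$-close on $B$. As $x$ and $l$ are arbitrary, $g_n$ converges pointwise to a continuous map $g$, and $g_nx_n\to gx$ whenever $x_n\to x$. The same is true of $g_n^{-1}$, and therefore the two limits are mutually inverse homeomorphisms.

For a closed set $B\in\B_{m,l}$, $l\leq m$, passing to the limit gives $g^{\pm1}B=g_n^{\pm1}B$ for $n\geq n(m)$. Every member of $\B_{m,l}$ is a union of closed members, so the same holds for all $B\in\B_{m,l}$. Thus $g\in H$, and $g_n^{-1}g\in H_m$ for $n\geq n(m)$.
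\end{proof}

\subsection{}
We will use the standard fact that any point of $M$ can be moved to any other by an isotopy $(\phi_t)_{0\leq t\leq 1}$ with $\phi_0=\mathrm{id}$. (For nearby points, perturb the identity in a chart by a small Lipschitz bump. Then use connectedness.) Theorem \ref{t:trans} now follows from Lemma \ref{l:chains}(a) and the next lemma.

\begin{lemma}
The $H$-space $X$ is transitive and chained.
\end{lemma}

\begin{proof}
Given $a\in c_0$, put $h_i(t)=t+\mathrm{sgn}(a_i)(\abs{a_i}-\abs t/2)_+$. This is a $2$-bi-Lipschitz homeomorphism of $\R$ which sends $0$ to $a_i$ and is the identity outside $[-2\abs{a_i},2\abs{a_i}]$. So $(u,z)\mapsto(u,(h_i(z_i))_i)$ is a homeomorphism of $X$ taking $(u,0)$ to $(u,a)$. It permutes $\B_{m,l}$ as soon as $2\abs{a_i}\leq1/l$ for all $i>m$, and hence belongs to $H$. Since $H$ also contains all homeomorphisms of $M$, it is transitive.

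Let $U,U'$ be non-empty open sets. Choose $(u,z)\in U$ and $(u',z')\in U'$ with $z,z'$ finitely supported. Choose $k$ so that the closed $1/k$-balls around these points lie in $U$ and $U'$. Given $V$, take $m$ such that $H_m\subseteq V$ and $z_i=z'_i=0$ for $i>m$. Let $\xi$ be the $(m+1)$-st basic vector of $c_0$, and put $x(t)=(u,z+t\xi)$, $x'(t)=(u',z'+t\xi)$.

Let $s<t$ be consecutive terms of the sequence $\frac1k,\frac1{k-1},\ldots,\frac12,1,2$. A homeomorphism of $\R$ which is the identity outside $(s,t)$, applied in coordinate $m+1$, gives an element of $H_m$. Such homeomorphisms take points arbitrarily near $s$ to points arbitrarily near $t$. Hence $(x(s),x(t))\in R_V$, and likewise for $x'$. Next, take an isotopy with $\phi_1(u)=u'$, and consider the homeomorphism
\[(w,y)\mapsto\bigl(\phi_\theta(w),\,y+\theta(z'-z)\bigr),\qquad \theta=\min\{1,(y_{m+1}-1)_+\}.\]
It comes from $M\times\R^{m+1}$ and is the identity where $\abs{y_{m+1}}\leq 1$, so it lies in $H_m$. It takes $x(2)$ to $x'(2)$. We obtain a $V$-chain of length $2k+1$ from $x(1/k)\in U$ to $x'(1/k)\in U'$.
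\end{proof}

\section{Towers of functions on a group}

From now on, unless stated otherwise, $G$ is a Polish group which is not locally compact.

\subsection{}
This hypothesis is used only through the following lemma. Its second part is a form of a lemma of Solecki \cite{S} and Uspenskij \cite{U}. We include the proof.

\begin{lemma}\label{l:group}
\begin{enumerate}
\item[(a)] For every $V$ there is a neighbourhood $W$ of $e$ such that, for every finite $E\subseteq G$, some $v\in V$ satisfies $v,v^{-1}\notin EW$.
\item[(b)] There is a compatible right-invariant metric $d$ on $G$ such that, for every finite $F\subseteq G$, there are $g_1,g_2,\ldots\in G$ with $d(Fg_i,Fg_j)\geq 8$ for $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a symmetric neighbourhood $V_1$ with $V_1^2\subseteq V$. It is not totally bounded in the left uniformity. Otherwise it would, by symmetry, be totally bounded in the two-sided uniformity, and so have compact closure. Hence there are $a_1,a_2,\ldots\in V_1$ and a neighbourhood $W$ of $e$ with $a_i^{-1}a_j\notin W^{-1}W$ for $i\neq j$. For fixed $i$ and $b\in E$, at most one $j$ satisfies $a_i^{-1}a_j\in bW$. So among the $N^2$ pairs $i,j\leq N$ there are at most $2N\abs E$ for which $a_i^{-1}a_j$ or its inverse is in $EW$. Take $N>2\abs E$.

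(b) By (a), there is a neighbourhood $W$ of $e$ with $G\neq EWW^{-1}$ for all finite $E$. We claim that $G\neq EWD$ for all finite $E,D$. Otherwise take a counterexample with $\abs D$ least, and pick $b\in D$ and $g\notin EWW^{-1}$. Then $gWb$ misses $EWb$, so it lies in $EW(D\setminus\{b\})$. It follows that $G=(E\cup Eg^{-1}E)W(D\setminus\{b\})$, a contradiction.

Rescale a compatible right-invariant metric so that the ball $B(e,8)$ lies in $W$. Then choose recursively $g_j\notin F^{-1}W(Fg_1\cup\ldots\cup Fg_{j-1})$.
\end{proof}

Fix such a metric $d$, and a countable dense set $\Gamma\subseteq G$.

\subsection{}
Let $\Sigma_0$ be the space of continuous functions $\R\to[0,1]$ tending to $1$ at $\pm\infty$, with the uniform metric. Let $\Sigma_n=(0,2^{-n}]$ for $n\geq1$, and $\Sigma=\prod_{n\geq0}\Sigma_n$. The symbol $\abs{\,\cdot\,}$ denotes both the absolute value and the supremum norm. The special form of $\Sigma_0$ will matter only for manifolds other than $\ell^2$.

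A {\em tower} is a map $x=(x_n)_{n\geq0}\colon G\to\Sigma$ such that
\begin{equation}\label{eq:tower}
x_{n+1}(g)\,\abs{x_n(g)-x_n(h)}\leq d(g,h)\qquad(n\geq0,\ g,h\in G).
\end{equation}
We call $x_n$ the {\em $n$-th level} of $x$. All levels are continuous. The $n$-th inequality is automatic if $x_n$ is $1$-Lipschitz. The groups $G$ and $\R$ act on towers, and their actions commute: $(gx)(h)=x(hg)$, while $t\in\R$ replaces each function $x_0(h)$ with $x_0(h)(\cdot-t)$ and leaves the other levels alone. Give the set of towers the topology of pointwise convergence on $G$.

\begin{lemma}\label{l:top}
This topology coincides with that of pointwise convergence on $\Gamma$, and so is separable and metrizable. The action of $G\times\R$ is continuous.
\end{lemma}

\begin{proof}
Fix a tower $x$, as well as $g\in G$, $n\geq 0$ and $\e>0$. Put $c=x_{n+1}(g)/2$, and choose $\gamma\in\Gamma$ with $x_{n+1}(\gamma)>c$ and $d(\gamma,g)<c\e$. Suppose that a tower $y$ and $h\in G$ satisfy
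\[y_{n+1}(\gamma)>c,\qquad\abs{y_n(\gamma)-x_n(\gamma)}<\e,\qquad d(\gamma,h)<c\e.\]
Then \eqref{eq:tower} gives $\abs{y_n(h)-x_n(g)}<3\e$. So the evaluation $(x,g)\mapsto x(g)$ is jointly continuous for the topology of pointwise convergence on $\Gamma$. This proves the first claim and the continuity of the action of $G$. The action of $\R$ is continuous because it is so on $\Sigma_0$.
\end{proof}

Call a tower {\em bounded} if its range is relatively compact in $\Sigma$. The towers with values in a given compact set form a compact $G$-space, so a bounded tower has a relatively compact $G$-orbit. Let $T_0$ be the set of bounded towers, and $T$ its closure in the space of all towers. Both are $G\times\R$-invariant.

The action of $G$ on $T$ is faithful. Indeed, a tower with $x_1(h)=\min\{\frac12,\frac14+d(h,e)\}$ and all other levels constant is fixed by $e$ only.

\subsection{}
The following lemma is the main step. Powers of $T$ carry the diagonal action.

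\begin{lemma}\label{l:key}
For every countable set $I$, the $G$-space $T^I$ is chained.
\end{lemma}

\begin{proof}
Basic open sets depend on finitely many coordinates, and the other coordinates can be filled with a constant tower, which is $G$-fixed. So we assume that $I$ is finite.

Let $U,U'\subseteq T^I$ be non-empty and open. Choose a point of $T_0^I$ in each, and let $S$ be the finite set of towers occurring as coordinates of these two points. Choose $k\geq1$ so that an element of $T^I$ which agrees with one of the two points on all levels $n<k$ lies in $U$, respectively $U'$. We will join $U$ to $U'$ by $V$-chains of length $4k$. Take $c\in(0,1]$ with
\begin{equation}\label{eq:c}
x_n\geq c\qquad(1\leq n\leq k)
\end{equation}
for all $x\in S$. Then $x_n$ is $1/c$-Lipschitz for $n<k$.

For a $1$-Lipschitz function $\sigma\colon G\to(0,c]$, put $p^\sigma_0=1$ and $p^\sigma_n=2^{-n}\sigma$ for $n\geq1$. If $x\in T_0$ satisfies \eqref{eq:c} and $0\leq j\leq k$, put
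\[x[j,\sigma]=(x_0,\ldots,x_{j-1},p^\sigma_j,p^\sigma_{j+1},\ldots).\]
This is a tower, since the $p_n^\sigma$ are $1$-Lipschitz and $p_j^\sigma\leq x_j$ if $j\geq1$. It is bounded if $\inf\sigma>0$. Approximating $\sigma$ by $\max\{\sigma,\e\}$, we see that it always belongs to $T$.

Now fix $V$, take $W$ from Lemma \ref{l:group}(a), and define
\[\delta(h)=\min\Bigl\{c,\ \tfrac15\inf_{w\notin W}d(h,hw)\Bigr\}.\]
This function is positive, because $hW$ is a neighbourhood of $h$. It is $1$-Lipschitz, because each function $h\mapsto d(h,hw)$ is $2$-Lipschitz. Let $F_i$ be non-empty finite sets increasing to $\Gamma$, and choose $v_i\in V$ with $v_i^{\pm1}\notin F_i^{-1}F_iW$. For $h,h'\in F_i$ we have $h'v_i\notin hW$ and $hv_i^{-1}\notin h'W$. Therefore
\begin{equation}\label{eq:far}
d(h,h'v_i)=d(hv_i^{-1},h')\geq5\max\{\delta(h),\delta(h')\}.
\end{equation}
Passing to a subsequence, assume that $v_ix\to\bar x$ for each $x\in S$. The towers $\bar x$ are bounded and satisfy \eqref{eq:c}.

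\smallskip
{\em Claim. For $x\in S$ and $0\leq j<k$ there are $y^i,z^i\in T_0$ with}
\[y^i\to x[j,\delta],\quad z^i\to x[j+1,\delta],\quad v_iy^i\to\bar x[j,\delta],\quad v_iz^i\to\bar x[j,\delta].\]

The sequence $(v_i)$ is the same for all $x\in S$. So the Claim shows that the sequence
\[x[k,\delta],\ \bar x[k-1,\delta],\ x[k-1,\delta],\ \ldots,\ \bar x[0,\delta],\ x[0,\delta],\]
formed coordinatewise from either of our two points, is a $V$-chain of length $2k$ in $T^I$. These two chains start in $U$ and in $U'$. They have the same end, because $x[0,\delta]=p^\delta$ for every $x$. It remains to prove the Claim.

Put $r_i=\min_{F_i}\delta$ and $A_i=\bigcup_{h\in F_i}B(h,2\delta(h))$. By \eqref{eq:far}, $d(A_i,A_iv_i)\geq r_i$. Hence the function $\theta_i=(1-d(\cdot,A_i)/r_i)_+$ equals $1$ on $A_i$ and $0$ on $A_iv_i$. Let
\[\delta_i(g)=\max\Bigl\{\frac{r_i}2,\ \max_{h\in F_i}\bigl(\delta(h)-d(g,\{h,hv_i\})\bigr)\Bigr\}.\]
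This is a $1$-Lipschitz function with values in $[r_i/2,c]$. By \eqref{eq:far} and the Lipschitz property of $\delta$, we have $\delta_i(h)=\delta_i(hv_i)=\delta(h)$ for $h\in F_i$.

Let $y^i=x[j,\delta_i]$, and let $z^i$ be obtained from $y^i$ by replacing the $j$-th level with
\[u=\theta_ix_j+(1-\theta_i)p_j^{\delta_i}.\]
We check that $z^i$ is a tower. If $j\geq1$, then $u\leq x_j$, so \eqref{eq:tower} holds for $n=j-1$. The only other case to consider is $n=j$, where it suffices to show that
\begin{equation}\label{eq:u}
\delta_i(g)\,\abs{u(g)-u(g')}\leq d(g,g')\qquad(g,g'\in G).
\end{equation}
The Lipschitz constant of $u$ is at most $1/c+1/r_i\leq2/r_i$. This settles the case $\delta_i(g)=r_i/2$. Otherwise there are $h\in F_i$ and $a\in\{h,hv_i\}$ with $d(g,a)<\delta(h)$ and $\delta_i(g)\leq\delta(h)$. If $d(g,g')\geq\delta(h)$, then \eqref{eq:u} holds because $\abs{u(g)-u(g')}\leq1$. If not, both $g$ and $g'$ lie in $B(a,2\delta(h))$. On this ball $u$ coincides with one of the $1/c$-Lipschitz functions $x_j$, $p_j^{\delta_i}$, and \eqref{eq:u} follows from $\delta_i\leq c$.

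The towers $y^i$ and $z^i$ are clearly bounded. On $F_i$ we have
\[y^i=x[j,\delta],\qquad z^i=x[j+1,\delta],\qquad v_iy^i=v_iz^i=(v_ix)[j,\delta].\]
The Claim now follows from Lemma \ref{l:top}.
\end{proof}

\subsection{}
To obtain minimality, we need to alter a chain far away from a given finite subset of $G$. Let $L$ be the compact $G$-space of $1$-Lipschitz functions $G\to[0,4]$, with the pointwise topology and the action $(g\lambda)(h)=\lambda(hg)$.

\begin{lemma}\label{l:glue}
There is a continuous $G$-equivariant map $\Phi\colon T\times T\times L\to T$ such that $\Phi(x,y,\lambda)$ agrees with $x$ where $\lambda=0$, and with $y$ where $\lambda=4$.
\end{lemma}

\begin{proof}
Put $s_n=2-2^{1-n}$ and $\Lambda_n(s)=\min\{2^{-n},(s-s_n)_+\}$. Then $\Lambda_n(s)=0$ for $s\leq0$, and $\Lambda_n(s)=2^{-n}$ for $s\geq2$. Moreover, $\Lambda_{n+1}(s)>0$ implies $\Lambda_n(s)=2^{-n}$.

For a tower $x$ and a $1$-Lipschitz function $\lambda\colon G\to\R$, put $x^\lambda_n=\max\{x_n,\Lambda_n\circ\lambda\}$. (In $\Sigma_0$, lattice operations are pointwise and numbers stand for constant functions.) Then $x^\lambda$ is a tower. Indeed, if $x^\lambda_{n+1}(g)=x_{n+1}(g)$, then \eqref{eq:tower} follows from
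\[\abs{x^\lambda_n(g)-x^\lambda_n(h)}\leq\max\{\abs{x_n(g)-x_n(h)},\,d(g,h)\}.\]
Otherwise $\Lambda_n(\lambda(g))=2^{-n}$. In this case $x^\lambda_n(g)=2^{-n}$ and $2^{-n}-d(g,h)\leq x_n^\lambda(h)\leq2^{-n}$, which again gives \eqref{eq:tower}.

The minimum of two towers is a tower, since an increment of the minimum is at most the larger of the two increments. Define
\[\Phi(x,y,\lambda)=\min\{x^{\lambda-2},y^{2-\lambda}\}.\]
This has the required values. It is induced pointwise by a continuous map $\Sigma\times\Sigma\times[0,4]\to\Sigma$. So $\Phi$ is continuous and equivariant, and it maps $T_0\times T_0\times L$ into $T_0$, hence $T\times T\times L$ into $T$.
\end{proof}

\begin{lemma}\label{l:perturb}
Let $I$ be countable, let $U\subseteq T^I$ be non-empty and open, and let $0\leq a\leq k$. Every $V$-chain $(x^0,\ldots,x^k)$ in $T^I$ is a limit of $V$-chains $(z^0,\ldots,z^k)$ with $z^a\in GU$. In particular (for $k=0$), the set $GU$ is dense in $T^I$.
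\end{lemma}

\begin{proof}
Pick $y\in U\cap T_0^I$. Its $G$-orbit closure $K_0$ is compact. Let $F\subseteq G$ be any non-empty finite set, so large that every element of $T^I$ agreeing with $y$ on $F$ lies in $U$. It suffices to find a chain as required, with $z^b=x^b$ on $F$ for all $b$.

Let $K$ be the compact $G$-space of all sequences $(y_j,\lambda_j)_{j\geq1}$ in $K_0\times L$ such that $\lambda_i\lambda_j=0$ for $i\neq j$. With $g_j$ as in Lemma \ref{l:group}(b), the sequence
\[\kappa=\bigl(g_j^{-1}y,\ (4-d(\cdot,Fg_j))_+\bigr)_{j\geq1}\]
belongs to $K$. Lemma \ref{l:chains}(d) gives a $V$-chain $(x^b,\kappa^b)$ with $\kappa^a=\kappa$. Write $\kappa^b=(y_j^b,\lambda_j^b)_j$. For each $b$ and each $h\in F$, at most one $j$ has $\lambda^b_j(h)\neq0$. So there is $j$ such that $\lambda_j^0,\ldots,\lambda_j^k$ all vanish on $F$.

Put $z^b=\Phi(x^b,y^b_j,\lambda^b_j)$, applying $\Phi$ in each coordinate. This is a $V$-chain, and $z^b=x^b$ on $F$. Also $z^a=g_j^{-1}y$ on $Fg_j$. Thus $g_jz^a=y$ on $F$, and $g_jz^a\in U$.
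\end{proof}

\section{Completing a $G$-space}

\subsection{}
Next we embed $T$ in a Polish space to which the action extends. The ingredients of the following lemma are known, and we claim no novelty for it. The embedding into a power of the space of closed subsets of the group goes back to Becker and Kechris \cite{BK}. For its topological forms see Hjorth \cite{H} and Chen \cite{C}, and for equivariant completions in general see \cite{M26}.

Call a subset of a topological space a {\em $\Pi^0_2$ set} if it is defined by countably many conditions of the form ``$y\in A\Rightarrow y\in B$'', with $A,B$ open. Give the power set $\mathcal P(\N)$ the topology generated by the sets $\{y\colon n\in y\}$. We use a theorem of de Brecht \cite{dB}: a metrizable $\Pi^0_2$ subspace of $\mathcal P(\N)$ is Polish.

\begin{lemma}\label{l:complete}
Let $H_0$ be a dense subgroup of a Polish group $H$. Every separable metrizable $H_0$-space $X$ is a dense $H_0$-subspace of a Polish $H$-space $\hat X$.
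\end{lemma}

\begin{proof}
Fix a complete metric on $H$ and a countable base $\mathcal W$ of non-empty open sets. Let $\mathcal F$ be the space of closed subsets of $H$, with the topology generated by the sets $\{C\colon C\cap W\neq\emptyset\}$, $W\in\mathcal W$. The action $h\cdot C=Ch^{-1}$ is continuous. The map $C\mapsto\{W\colon C\cap W\neq\emptyset\}$ embeds $\mathcal F$ in $\mathcal P(\mathcal W)$. Its image consists of the upward closed families in which every member contains the closures of members of arbitrarily small diameter. So $\mathcal F$, and with it $\mathcal F^\N$, is homeomorphic to a $\Pi^0_2$ subspace of $\mathcal P(\N)$.

Let $(U_n)$ be a countable base of $X$. The map
\[X\to\mathcal F^\N,\qquad x\mapsto\bigl(\overline{\{h\in H_0\colon hx\in U_n\}}\bigr)_n,\]
is $H_0$-equivariant. The preimages of the subbasic open sets are the sets $(W\cap H_0)^{-1}U_n$, which form a base of $X$ by continuity of the action. So we may regard $X$ as a subspace of $\mathcal F^\N$. Its closure $E$ is $H$-invariant.

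Fix a countable base of $E$. For basic sets, write $O\prec O'$ if $\overline O\cap X\subseteq O'$. Let $E_0$ be the set of those $y\in E$ which satisfy:
\begin{enumerate}
\item[(i)] $y\in O'\cup(E\setminus\overline O)$, for all $O\prec O'$;
\item[(ii)] $y\in O'\Rightarrow y\in\bigcup\{O\colon O\prec O'\}$, for all basic $O'$.
\end{enumerate}
As $X$ is regular and dense in $E$, we have $X\subseteq E_0$. List these conditions as $y\in A_i\Rightarrow y\in B_i$, with $A_i,B_i$ open in $E$. Define the $\Pi^0_2$ set
\[\hat X=\{y\in E\colon y\in W^{-1}A_i\Rightarrow y\in W^{-1}B_i\mbox{ for all }i\mbox{ and all }W\in\mathcal W\}.\]
The same implications then hold for all open $W\subseteq H$, so $\hat X$ is $H$-invariant. If $x\in X$ and $Wx$ meets $A_i$, then $hx\in A_i$ for some $h\in W\cap H_0$, and so $hx\in B_i$. Thus $X\subseteq\hat X$. For $y\in\hat X$, the set $\{h\colon hy\in A_i\}$ lies in the closure of the open set $\{h\colon hy\in B_i\}$. Hence $hy\in E_0$ for a comeagre set of $h\in H$.

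It remains to show that $\hat X$ is regular. Being second countable and $T_0$, it will then be metrizable, and so Polish. Let $y\in\hat X$, and let $N$ be a neighbourhood of $y$ in $E$. After a translation we may assume that $y\in E_0$. By (ii) and continuity of the action, there are basic sets $O\prec O'$ containing $y$, an open set $N'\ni y$, and a neighbourhood $V$ of the identity in $H$, such that $VO'\subseteq N$ and $VN'\subseteq O$. Given $z\in\overline{N'}\cap\hat X$, choose $v\in V$ with $vz\in E_0$. Then $vz\in\overline O$, so $vz\in O'$ by (i), and $z\in N$.
\end{proof}

\subsection{}
We apply this to $T$, retaining one property of the action of $\R$.

\begin{lemma}\label{l:X}
The space $T$ is a dense invariant subspace of a Polish $G\times\R$-space $X$ which has a non-empty open subset $O$ with the following property. Every point of $X$ has an open neighbourhood $N$ such that $\{t\in\R\colon tN\cap O\neq\emptyset\}$ is bounded.
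\end{lemma}

\begin{proof}
Let $\hat T$ be given by Lemma \ref{l:complete} for the group $G\times\R$. Put $O_0=\{x\in T\colon x_0(e)(0)<1/2\}$, a non-empty open subset of $T$. Let $\Omega$ be the union of all open sets $U\subseteq\hat T$ such that $t(U\cap T)\cap O_0=\emptyset$ for all large $\abs t$. This set is $\R$-invariant. It contains $T$: for $y\in T$ take $U$ with $U\cap T=\{x\colon\abs{x_0(e)-y_0(e)}<1/4\}$, and recall that $y_0(e)$ tends to $1$ at infinity.

Let $X$ be the set of $y\in\hat T$ for which $\{g\in G\colon gy\in\Omega\}$ is dense in $G$. This is a $G\times\R$-invariant $G_\delta$ set containing $T$. Choose a non-empty open $O\subseteq X$ and $V$ with $V(O\cap T)\subseteq O_0$. Given $y\in X$, there are $v\in V$ and a set $U$ as above with $vy\in U$. Put $N=X\cap v^{-1}U$. If the open set $tN\cap O$ is non-empty, it contains some $x\in T$. Then $vx\in t(U\cap T)\cap O_0$, which bounds $\abs t$.
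\end{proof}

\section{A free minimal action on the Hilbert space}

\subsection{}
A closed subset $A$ of a metric space is a {\em $Z$-set} if every continuous map from a finite-dimensional cube to the space is a uniform limit of continuous maps missing $A$. We need two classical theorems.
\begin{itemize}
\item A product of countably infinitely many non-compact Polish absolute retracts is homeomorphic to $\ell^2$ (Toru\'nczyk \cite{T81}).
\item The complement in $\ell^2$ of a countable union of $Z$-sets is homeomorphic to $\ell^2$ (Anderson \cite{A}; see also \cite{BP}).
\end{itemize}

Let $X$ be as in Lemma \ref{l:X}, and let $P$ be the Polish space of Borel probability measures on $X$ with the weak topology. The group $G\times\R$ acts on $P$ by affine maps. This action is continuous: if $g_i\to g$ and $\mu_i\to\mu$, then $\delta_{g_i}\otimes\mu_i\to\delta_g\otimes\mu$, and one takes images under the action map. (From here on, $\delta$ denotes a Dirac mass.)

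Being a metrizable convex subset of a locally convex space, $P$ is an absolute retract by Dugundji's theorem. It contains a closed copy of $X$, which is not compact by Lemmas \ref{l:key} and \ref{l:chains}(a). Hence $P^\N$ is homeomorphic to $\ell^2$.

For $m\geq1$ put $I_m=\N\times\{1,\ldots,m\}$, and define a continuous equivariant map
\[\pi_m\colon T^{I_m}\to P^\N,\qquad\pi_m(x)=\Bigl(\frac1m\sum_{l=1}^m\delta_{x(n,l)}\Bigr)_{n\in\N}.\]
If $m$ divides $m'$, then $\pi_m$ factors through $\pi_{m'}$ by means of the equivariant map which repeats coordinates. Since $T$ is dense in $X$, every non-empty open subset of $P^\N$ meets the image of $\pi_m$ for all sufficiently divisible $m$.

\subsection{}
Fix countable bases of $P^\N$ and of $P$ consisting of non-empty convex open sets. Let $\mathcal D$ be the countable family of open subsets of $P^\N$ of the following two kinds:
\[GU\quad(U\mbox{ basic in }P^\N),\qquad\{z\colon z_n\in U\mbox{ for some }n\}\quad(U\mbox{ basic in }P).\]
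Put $Y=\bigcap\mathcal D$. Thus $z\in Y$ if and only if the orbit $Gz$ is dense in $P^\N$ and the sequence $(z_n)$ is dense in $P$.

The set $Y$ is $G\times\R$-invariant, and $G$ acts on it minimally. This action is also free. Indeed, if $g$ fixes $z\in Y$, then it fixes a dense subset of $P$, hence every Dirac mass, and so $g=e$ by faithfulness.

\begin{lemma}\label{l:l2}
The space $Y$ is dense in $P^\N$ and homeomorphic to $\ell^2$.
\end{lemma}

\begin{proof}
By the theorems of Baire and Anderson, it suffices to approximate a continuous map $f$ from a cube to $P^\N$ by maps into a given $D\in\mathcal D$. If $D$ is of the second kind, replace the $n$-th coordinate of $f$, for large $n$, with a constant belonging to $U$.

Let $D=GU$ and $\e>0$. Cover the image of $f$ by a finite family $\mathcal U$ of convex open sets of diameter less than $\e$. Take a partition of unity $\rho_1,\ldots,\rho_r$ on the cube, and points $t_s$ with $\rho_s(t_s)>0$. If the supports are small enough, then for each $t$ the point $f(t)$ and all $f(t_s)$ with $\rho_s(t)>0$ lie in a single member of $\mathcal U$. Let $U_s$ be the intersection of the members of $\mathcal U$ containing $f(t_s)$. For any choice of $z^s\in U_s$, the map $f'=\sum_s\rho_sz^s$ is $\e$-close to $f$.

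Choose $m$ so that the image of $\pi_m$ meets $U$ and every $U_s$. The last assertion of Lemma \ref{l:perturb}, applied to $(T^{I_m})^r$, gives points $z^s\in U_s$ and a single $g\in G$ with $gz^s\in U$ for all $s$. Since $g$ is affine and $U$ is convex, $f'$ takes values in $g^{-1}U\subseteq D$.
\end{proof}

A dense invariant subspace of a chained space need not be chained: every coset space has a proper compactification. So the next lemma requires an argument.

\begin{lemma}\label{l:Y}
The $G$-space $Y$ is chained.
\end{lemma}

\begin{proof}
Let $U',U''\subseteq P^\N$ be non-empty and open. Their preimages under some $\pi_m$ are both non-empty. Let $k$ be given for these preimages by Lemma \ref{l:key}. Fix $V$, and let $\mathcal C\subseteq(P^\N)^{k+1}$ be the set of images, under all the maps $\pi_m$, of $V$-chains of length $k$. Its closure $\overline{\mathcal C}$ is a Polish space consisting of $V$-chains. Those members of $\overline{\mathcal C}$ which start in $U'$ and end in $U''$ form a non-empty open subset.

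Let $D\in\mathcal D$ and $0\leq a\leq k$. We claim that the chains with $a$-th term in $D$ form a dense open subset of $\overline{\mathcal C}$. Openness is clear. Consider the image of a $V$-chain in $T^{I_m}$, where we are free to replace $m$ with a multiple.

If $D=GU$, we may assume that $\pi_m^{-1}(U)\neq\emptyset$, and Lemma \ref{l:perturb} gives the required approximation. If $D$ is of the second kind, we may assume that $\frac1m\sum_l\delta_{y(l)}\in U$ for some $y\in T_0^m$. Delete from the chain the coordinates indexed by $\{n\}\times\{1,\ldots,m\}$. Then fill them in again using Lemma \ref{l:chains}(d), with $K=\overline{Gy}$ and $\kappa=y$. The image of the new chain has its $a$-th term in $D$, and it tends to the image of the old chain as $n\to\infty$. This proves the claim.

By Baire's theorem, some member of $\overline{\mathcal C}$ starts in $U'$, ends in $U''$, and has all its terms in $Y$. By Lemma \ref{l:chains}(c), it is a $V$-chain of $Y$.
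\end{proof}

Lemmas \ref{l:l2}, \ref{l:Y} and \ref{l:chains}(a) prove Theorem \ref{t:main} for $M=\ell^2$.

\subsection{}
We deduce Corollary \ref{c:main}. Let $G$ be separable and metrizable, and let $\hat G$ be its two-sided completion. This is a Polish group, and it is locally compact exactly when $G$ is locally precompact. In that case every separable metrizable $G$-space embeds in a $\hat G$-space by Lemma \ref{l:complete}, and so has a proper compactification by \cite{dV}. This gives (2)$\Rightarrow$(1). The implication (3)$\Rightarrow$(2) is obvious, for $\Q$ as well as for $\ell^2$.

Assume (1), and construct $Y$ for the group $\hat G$. The action of the dense subgroup $G$ is still free and minimal, and it is chained by Lemma \ref{l:chains}(c). This gives (3).

Suppose in addition that $G$ is countable. Since $Y$ and $\hat G$ are second countable, countably many chains suffice to witness that $Y$ is chained. Let $Y_0$ be a countable dense $G$-invariant subset of $Y$ containing all their terms. The $G$-space $Y_0$ is free, minimal and, by Lemma \ref{l:chains}(c), chained. It has no isolated points, so it is homeomorphic to $\Q$ by Sierpi\'nski's theorem.

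\section{Passing to manifolds}

\subsection{}
We return to a Polish group $G$, and make use of the action of $\R$ on $Y$. The next proof is the usual averaging argument for proper actions, cf. Palais \cite{Pa}.

\begin{lemma}\label{l:tau}
There is a continuous function $\tau\colon Y\to\R$ with $\tau(tz)=\tau(z)+t$ for all $t\in\R$ and $z\in Y$.
\end{lemma}

\begin{proof}
Call a continuous function $f\geq0$ on an $\R$-space {\em transient} if every point has a neighbourhood $N$ such that $f$ vanishes on $tN$ for all large $\abs t$. For such $f$, the integrals $\int f(tz)\,dt$ and $\int tf(tz)\,dt$ depend continuously on $z$.

Let $O$ be as in Lemma \ref{l:X}. Take a continuous $\psi\colon X\to[0,1]$ which vanishes outside $O$ and attains the value $1$. Put $\varphi(\mu)=(\int\psi\,d\mu-\frac12)_+$. This is a non-zero continuous function on $P$. It is also transient. Indeed, the open sets $N$ of Lemma \ref{l:X} cover $X$ and are closed under finite unions. So any given $\mu$ lies in an open set of the form $\{\mu'\colon\mu'(N)>1/2\}$, and on this set $\varphi(t\mu')=0$ whenever $tN\cap O=\emptyset$.

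For $z\in Y$ and $n=1,2,\ldots$, put
\[m_n(z)=\min\Bigl\{1,\int\varphi(tz_n)\,dt\Bigr\},\qquad w_n=\Bigl(m_n-n\sum_{j<n}m_j\Bigr)_+.\]
These functions are continuous and $\R$-invariant. Since $(z_n)$ is dense in $P$, there is a least $n$ with $m_n(z)>0$. For this $n$ we have $w_n(z)>0$, and all but finitely many of the $w_j$ vanish on the neighbourhood $\{m_n>m_n(z)/2\}$ of $z$. Therefore $\chi(z)=\sum_nw_n(z)\varphi(z_n)$ is a transient function on $Y$ which vanishes identically on no $\R$-orbit. Put
\[\tau(z)=-\frac{\int t\chi(tz)\,dt}{\int\chi(tz)\,dt}.\]
A change of variable gives the required identity.
\end{proof}

\subsection{}
Let $M$ be a connected Hilbert manifold. The set $B=\tau^{-1}(0)$ is a retract of $Y$ under $z\mapsto(-\tau(z))z$, so it is a Polish absolute retract. By a theorem of Toru\'nczyk \cite{T74}, the product of any such space with $\ell^2$ is homeomorphic to $\ell^2$. Together with \cite{AS}, this gives
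\[B\times M\cong B\times\ell^2\times M\cong\ell^2\times M\cong M.\]
So it is enough to construct the action on $B\times M$.

Fathi \cite{F} proved that every second countable, locally compact, non-compact group acts continuously and minimally on every connected Hilbert manifold. Fix a minimal action of $\R$ on $M$. It is free, since an orbit with a non-trivial stabilizer would be compact and dense. Define a retraction
\[q\colon Y\times M\to B\times M,\qquad q(z,u)=\bigl((-\tau(z))z,\ \tau(z)u\bigr).\]
Then $q(tz,(-t)u)=q(z,u)$ for all $t\in\R$. For $g\in G$ and $(b,u)\in B\times M$, put $g\cdot(b,u)=q(gb,u)$. As the actions of $G$ and $\R$ on $Y$ commute, we have
\[g\cdot q(z,u)=q(gz,u)\qquad(z\in Y,\ u\in M).\]
It follows that we have defined a continuous action of $G$ on $B\times M$.

For every $u\in M$, the map $q(\cdot,u)\colon Y\to B\times M$ is continuous and $G$-equivariant. It is injective, because the flow on $M$ is free. Its image $B\times\R u$ is dense, because the flow is minimal. These images cover $B\times M$. Since $Y$ is a free, minimal and chained $G$-space, so is $B\times M$. By Lemma \ref{l:chains}(a), this completes the proof of Theorem \ref{t:main}.

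\section{Concluding remarks}

\subsection{}\label{ss:sharp}
The group in Theorem \ref{t:trans} cannot be separable. This is known from work of Uspenskij \cite{U89}, and it also follows from Lemma \ref{l:complete}. Suppose that a separable metrizable group $H_0$, with completion $H$, acts transitively on a Polish space $X$. Then $X$ is comeagre in $\hat X$. By Effros' theorem, the $H$-orbit containing $X$ is a coset space of $H$, and so it has a proper compactification.

\subsection{}
Theorem \ref{t:trans} also yields a transitive example on $\Q$, as asked for by van Mill (see \cite[6.8]{P}). Countably many points and countably many elements of $H$ witness that $M\times c_0$ is chained. Take a countable subgroup which contains these elements and has a dense orbit containing these points. That orbit is chained and homeomorphic to $\Q$.

\subsection{}
We have not determined which Polish groups act on the space of irrationals with only trivial equivariant compactifications. Local compactness is not the only obstruction there, because connected groups act trivially on that space.

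\subsection{}
Separability is used in an essential way in Section 5. Does every completely metrizable group which is not locally compact act on some infinite-dimensional Hilbert space with only trivial equivariant compactifications?

\end{document}
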